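\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
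\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title[Koszul resolutions and the wild McKay correspondence]{Koszul resolutions and the wild McKay correspondence in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, the quotient of affine three-space by a finite subgroup of $\SL_3$ has a crepant resolution that is derived equivalent to the skew group algebra. This fails when the characteristic divides the order of the group. Using a Koszul resolution with extra generators for norms, we show that an algebra built from all indecomposable representations can replace the skew group algebra. For every finite subgroup of $\SL_3$ without pseudo-reflections, in every positive characteristic, we decide whether the quotient has a crepant resolution. When it does, we construct one as a moduli space, prove a derived McKay correspondence, and show that its Euler characteristic is the number of indecomposable representations.
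\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The McKay correspondence describes resolutions of a quotient singularity in terms of representations of the group. Let $k$ be an algebraically closed field, let $G\subset\SL_3(k)$ be finite, and put $S=k[x,y,z]$. In characteristic zero, Bridgeland, King and Reid \cite{BKR} constructed a crepant resolution $Y$ of $\mathbb A^3/G$ as a moduli space, together with an equivalence
\[
D^b(\operatorname{coh}Y)\simeq D^b(\operatorname{mod}S\rtimes G).
\]
Their argument needs $S\rtimes G$ to have finite global dimension, which follows from the Koszul resolution of $k$.

It is natural to ask what remains true in the \emph{wild} case, where $k$ has characteristic $p$ dividing $|G|$. The algebra $S\rtimes G$ then has infinite global dimension, a crepant resolution need not exist, and its Euler characteristic need not count conjugacy classes. Yasuda's list of open problems \cite{Yas21} asks when a crepant resolution exists and whether it is a moduli space (Problem 4.1), what its Euler characteristic is (Problem 4.5), and how to extend the derived correspondence to the wild case.

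Partial answers are known in dimension three. Yasuda treated $G=C_p$ \cite{Yas14}. For $p=3$, Yamamoto constructed crepant resolutions by explicit blow-ups when $G=H\rtimes C_3$ or $H\rtimes\Sigma_3$, with $H$ abelian of order prime to $3$, and computed their Euler characteristics \cite{YamA}. Further Euler characteristics were obtained from mass formulas in \cite{Fan,TY}. Fan conjectured that the Euler characteristic counts indecomposable $kG$-modules when a Sylow $p$-subgroup is cyclic and its quotient also has a crepant resolution \cite[Conjecture 1.3]{Fan}. Noncommutative resolutions in characteristic $p$ were constructed in \cite{LY} for linearly reductive group schemes, a class that excludes wild groups.

In this paper, we answer all three of Yasuda's questions in dimension three, under his standing assumption that $G$ contains no pseudo-reflections. The starting point is an idea of Mehrle, Quigley and Stahlhauer \cite{MQS}. They observed that the Koszul complex of a permutation representation stops being exact on fixed points because it misses the norms of the variables, and that finitely many extra generators repair this. They used the repaired complex to compute Hochschild homology of Tambara functors. We use a version of it to prove that a new algebra has finite global dimension.

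\subsection{Results}
Throughout, $k$ is algebraically closed of characteristic $p>0$, and $G$ is a finite subgroup of $\mathrm{GL}(V)$ with Sylow $p$-subgroup $P$. We write
\[
S=\operatorname{Sym}(V^*),\qquad R=S^G,\qquad X=\Spec R,\qquad \Lambda(U)=(S\otimes\End_kU)^G,
\]
where $U$ is a $kG$-module. We call $G$ \emph{small} if it contains no pseudo-reflections. Our first result holds in every dimension.

\begin{maintheorem}\label{thmA}
Suppose that $G$ is small and that $P$ permutes a basis of $V$.
\begin{enumerate}[(a)]
\item If $P$ is cyclic and $U$ is the sum of the indecomposable $kG$-modules, then $\Lambda(U)$ is a noncommutative resolution of $R$ of global dimension at most $\dim V+2$. It is crepant if $G\subset\SL(V)$ and $V^P$ has codimension at most two.
\item If every proper subgroup of $P$ is cyclic, then $\Lambda(U)$ is a noncommutative resolution of $R$ for a suitable $U$.
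\end{enumerate}
\end{maintheorem}

In dimension three, the algebra in part (a) takes over the role of $S\rtimes G$.

\begin{maintheorem}\label{thmB}
Let $G\subset\SL_3(k)$ be small, with $|P|\in\{1,3\}$. Let $U_0,\dots,U_r$ be the indecomposable $kG$-modules and put $\Lambda=\Lambda(\bigoplus_iU_i)$. The moduli scheme of $\Lambda$-modules in Construction~\ref{con:moduli} is a projective crepant resolution $Y\to X$. Its tautological bundle $\bigoplus_i\cE_i$ is tilting and gives an equivalence
\[
D^b(\operatorname{coh}Y)\simeq D^b(\operatorname{mod}\Lambda).
\]
The bundle $\cE_i$ has rank $\dim U_i$, and the classes $[\cE_i]$ form a basis of $K_0(Y)$.
\end{maintheorem}

The case $|P|=1$ is the familiar tame correspondence. The restriction on $|P|$ cannot be weakened, even for noncommutative resolutions that are not crepant.

\begin{maintheorem}\label{thmC}
For a small subgroup $G\subset\SL_3(k)$, the following are equivalent.
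\begin{enumerate}[(a)]
\item $X$ has a crepant resolution.
\item $X$ is log canonical.
\item $R$ has a noncommutative crepant resolution.
\item $R$ has a noncommutative resolution.
\item Either $p\nmid|G|$, or $p=3$ and $9\nmid|G|$. That is, $|P|\in\{1,3\}$.
\end{enumerate}
\end{maintheorem}

The implication (b)$\Rightarrow$(e) is essentially contained in \cite{Yas14,YamB}. We include a short proof because we need the valuation it produces. The two theorems together prove Fan's conjecture in dimension three.

\begin{maincorollary}\label{corD}
Let $G\subset\SL_3(k)$ be small. The $\ell$-adic Euler characteristic of any crepant resolution of $X$ is the number of indecomposable $kG$-modules. If $p$ divides $|G|$, this is $\#\mathrm{Conj}(G)$ when $N_G(P)=P$ and $\#\mathrm{Conj}(G)+3$ otherwise.
\end{maincorollary}

This extends Yamamoto's formulas and accounts for his extra term $3$. It also covers groups outside his families, such as $A_5$ and $\mathrm{PSL}_2(7)$ in characteristic three.

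\subsection{Outline}
Section~\ref{sec:background} collects the results we quote. Section~\ref{sec:koszul} constructs the Koszul resolution and proves Theorem~\ref{thmA}. Section~\ref{sec:mckay} proves Theorem~\ref{thmB} and computes the Euler characteristic. Section~\ref{sec:converse} treats the remaining groups and finishes the proofs of Theorem~\ref{thmC} and Corollary~\ref{corD}.

\section{Background}\label{sec:background}

\subsection{Modular representations}
Representations are finite-dimensional, and $\add U$ denotes the category of summands of finite sums of copies of $U$. Since $[G:P]$ is invertible in $k$, every $kG$-module $W$ is a summand of $\Ind_P^G\Res_P^GW$. There are finitely many indecomposable $kG$-modules exactly when $P$ is cyclic \cite{Hig}.

The functor $\Hom_G(U,-)$ identifies $\add U$ with the finitely generated projective right $\End_G(U)$-modules. Because this functor preserves kernels, every finitely generated $\End_G(U)$-module has a second syzygy of the form $\Hom_G(U,W)$. If $U$ is the sum of all indecomposables, then $\End_G(U)$ therefore has global dimension at most two. This is due to Auslander \cite{Aus}. For groups with infinitely many indecomposables we use the following substitute.

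\begin{theorem}[Iyama \cite{Iya}]\label{thm:iyama}
Let $N_0$ be a finite-dimensional module over a finite-dimensional algebra, and put $N_{i+1}=\rad(\End N_i)\,N_i$. Then $N_i=0$ for large $i$, and $\End(\bigoplus_iN_i)$ has finite global dimension.
\end{theorem}

\subsection{Noncommutative resolutions}

\begin{definition}[cf.\ \cite{VdB,DITV}]
A \emph{noncommutative resolution} of a normal Noetherian domain $R$ is an algebra $\End_R(N)$ of finite global dimension, where $N\neq0$ is finitely generated and reflexive. It is \emph{crepant} if $R$ is Gorenstein and $\End_R(N)$ is a maximal Cohen--Macaulay $R$-module.
\end{definition}

For a $kG$-module $W$, put $M(W)=(S\otimes W)^G$. This is the kernel of a map between finitely generated reflexive $R$-modules, so it is reflexive. The algebra
\[
\Lambda(U)=M(\End_kU)=\End_{S\rtimes G}(S\otimes U)
\]
is finite over $R$ and nonnegatively graded, with $\Lambda(U)_0=\End_G(U)$. As for any such algebra, its left and right global dimensions both equal the projective dimension of $\Lambda(U)_0/\rad\Lambda(U)_0$.

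Suppose that $G$ is small. Let $X^\circ\subset X$ be the image of the locus on which $G$ acts freely. Its complement has codimension at least two. Over $X^\circ$, the module $M(W)$ is the vector bundle of rank $\dim W$ associated with a $G$-torsor. The natural map $\Lambda(U)\to\End_R(M(U))$ is thus an isomorphism over $X^\circ$. Both sides are reflexive, so
\begin{equation}\label{eq:end}
\Lambda(U)\cong\End_R(M(U)).
\end{equation}

\subsection{Crepant resolutions}
Suppose that $G\subset\SL(V)$ is small. The volume form $\Omega$ of $V$ descends to $X^\circ$ and freely generates the canonical module of $R$. For a divisorial valuation $w$, always normalized to have value group $\mathbb Z$, put
\[
a(w)=1+\ord_w\Omega .
\]
The variety $X$ is \emph{log canonical} if $a(w)\ge0$ for every divisorial valuation of $k(X)$ with a center on $X$. A \emph{crepant resolution} is a proper birational map $Y\to X$ such that $Y$ is smooth and $\Omega$ generates $\omega_Y$. If one exists, then $a(w)\geq1$ for all these valuations.

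We will recognize smoothness by the following criterion.

\begin{theorem}[Bridgeland--Iyengar \cite{BI}]\label{thm:BI}
Let $A$ be a Noetherian local ring of dimension $d$ containing a field. Let $0\to C_d\to\dots\to C_0\to0$ be a complex of finite free $A$-modules with homology of finite length. If $H_0(C)$ is the residue field, then $A$ is regular and $H_i(C)=0$ for $i>0$.
\end{theorem}

\section{Koszul resolutions for permutation representations}\label{sec:koszul}

Throughout this section, $S=k[x_1,\dots,x_n]$ and $P$ permutes the variables. Our goal is Theorem~\ref{thmA}. We need a resolution of $k$ that stays exact after applying $\Hom_P(W,-)$ for every $W$. We follow the group $C_3$ as a running example.

\subsection{Killing the norms}

\begin{example}\label{ex:C3}
Let $p=3$ and let $G=C_3$ permute three variables cyclically. On invariants, the first Koszul differential $S\otimes V^*\to S$ has image spanned by the traces of the monomials of positive degree. The norm $x_1x_2x_3$ has trace zero and is not in this image. So the classical Koszul resolution is not exact on invariants.
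\end{example}

In \cite{MQS}, the norms are killed by adjoining further Koszul complexes, one for each nontrivial subgroup of a cyclic group. We adjoin a generator for every squarefree monomial at once. Without the group action, the result is the cellular resolution on the barycentric subdivision of a simplex (cf.\ \cite{BS}).

\begin{construction}\label{con:koszul}
Let $L_i$ be the permutation $kP$-module on the chains $[I_1\subsetneq\dots\subsetneq I_i]$ of nonempty subsets of $\{1,\dots,n\}$. Thus $L_0=k$, and $L_i=0$ for $i>n$. Write $I_0=\emptyset$ and $x^I=\prod_{j\in I}x_j$. Put $\cK_i=S\otimes L_i$, with $S\rtimes P$-linear differential
\[
\partial[I_1,\dots,I_i]=\sum_{j=1}^{i-1}(-1)^{j-1}[I_1,\dots,\widehat{I_j},\dots,I_i]+(-1)^{i-1}x^{I_i\setminus I_{i-1}}[I_1,\dots,I_{i-1}].
\]
Augment by $\cK_0=S\to k$. When $I$ is an orbit of a subgroup, the generator $[I]$ is fixed by that subgroup and maps to the corresponding norm $x^I$.
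\end{construction}

\begin{lemma}\label{lem:split}
The sequence $\cK_\bullet\to k\to0$ is a contractible complex of $kP$-modules.
\end{lemma}

\begin{proof}
Give $[I_1,\dots,I_i]$ the multidegree of $x^{I_i}$, so that $\partial$ is homogeneous. In multidegree zero the augmented complex is the identity of $k$. Now fix a multidegree $b\neq0$, with support $J$. This part of $\cK_i$ has a basis of elements
\[
\langle I_1,\dots,I_i\rangle=(x^b/x^{I_i})\,[I_1,\dots,I_i],\qquad I_i\subseteq J.
\]
In this basis $\partial$ is the alternating sum of the deletions of one $I_j$, so $\partial^2=0$. Define
\[
h\langle I_1,\dots,I_i\rangle=
\begin{cases}(-1)^i\langle I_1,\dots,I_i,J\rangle& \text{if } I_i\ne J,\\ 0&\text{if } I_i=J.\end{cases}
\]
Then $\partial h+h\partial=1$, as for any simplicial cone. An element $g\in P$ takes the support of $b$ to the support of $gb$. The sum of the maps $h$ over all $b$ is therefore $P$-equivariant.
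\end{proof}

\begin{example}
For $C_3$ we have $L_1=(kG)^2\oplus k$, $L_2=(kG)^4$ and $L_3=(kG)^2$. The trivial summand of $L_1$ kills the norm from Example~\ref{ex:C3}.
\end{example}

\subsection{Bounding the global dimension}

\begin{definition}
A $kG$-module $U$ is \emph{saturated} if $k[G/H]\otimes U\in\add U$ for every subgroup $H\le P$.
\end{definition}

\begin{proposition}\label{prop:syzygy}
If $U$ is saturated and $\End_G(U)$ has finite global dimension $d$, then $\Lambda(U)$ has global dimension at most $n+d$.
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda(U)$. Consider the functor from $S\rtimes G$-modules to right $\Lambda$-modules
\[
F=\Hom_{S\rtimes G}(S\otimes U,-)=\Hom_G(U,-).
\]
It takes $S\otimes W$ to a projective module whenever $W\in\add U$. It takes $U$, with $S_{>0}$ acting as zero, to $\Lambda_0$.

By Lemma~\ref{lem:split}, the complex of $S\rtimes G$-modules
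\[
\Ind_P^G(\cK_\bullet\otimes U)\to\Ind_P^G\Res_P^GU\to0
\]
is contractible over $kG$. It therefore stays exact after applying $F$. Its $i$-th term is $S\otimes\Ind_P^G(L_i\otimes U)$. The module $\Ind_P^G(L_i\otimes U)$ is a sum of modules $k[G/H]\otimes U$ with $H\le P$, so it lies in $\add U$. We obtain a projective resolution of length $n$ of $F(\Ind\Res U)$, which has $\Lambda_0$ as a summand.

Hence every projective $\Lambda_0$-module has projective dimension at most $n$ over $\Lambda$. The module $\Lambda_0/\rad\Lambda_0$ has a resolution of length at most $d$ by such modules, so its projective dimension over $\Lambda$ is at most $n+d$.
\end{proof}

When $P$ is cyclic, the sum of all indecomposables is saturated and has $d\le2$. Some other groups can be handled too.

\begin{proposition}\label{prop:saturated}
If every proper subgroup of $P$ is cyclic, then there is a saturated module $U\ne0$ such that $\End_G(U)$ has finite global dimension.
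\end{proposition}

\begin{proof}
Let $N_0$ be the sum of $k$ and the finitely many modules $\Ind_H^PW$, where $H$ is a proper subgroup of $P$ and $W$ is an indecomposable $kH$-module. Form $N=\bigoplus_iN_i$ as in Theorem~\ref{thm:iyama}, and let $d$ be the global dimension of $\End_P(N)$. Automorphisms of $P$ fix the isomorphism class of $N_0$, and hence that of $N$. The category $\add N$ contains every module induced from a proper subgroup.

Put $U=\Ind_P^GN$. The Mackey formula gives $\Res_P^GU\in\add N$. Then $k[P/H]\otimes\Res_P^GU\in\add N$ for all $H\le P$, and inducing shows that $U$ is saturated.

Let $W$ be a $kG$-module. There is a complex $N'_\bullet\to\Res_P^GW\to0$, with $N'_\bullet$ of length at most $d$ and terms in $\add N$, which becomes exact under $\Hom_P(N,-)$. Since
\[
\Hom_G(U,\Ind_P^G-)=\Hom_P(\Res_P^GU,-),
\]
inducing this complex gives a projective resolution of $\Hom_G(U,\Ind\Res W)$. So the summand $\Hom_G(U,W)$ has projective dimension at most $d$. Thus $\End_G(U)$ has global dimension at most $d+2$.
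\end{proof}

\subsection{Depth}
The norms also control depth. The following estimate goes back to Ellingsrud and Skjelbred \cite{ES}.

\begin{lemma}\label{lem:depth}
If $P$ is cyclic and $V^P$ has codimension at most two, then $M(W)$ is a maximal Cohen--Macaulay $R$-module for every $W\neq0$.
\end{lemma}

\begin{proof}
Let $\nu_1,\dots,\nu_m$ be the products of the variables in the $P$-orbits, so that $m=\dim V^P$. Let $B$ be the span of the monomials divisible by no $\nu_j$. Then $S=k[\nu_1,\dots,\nu_m]\otimes B$ as $kP$-modules. For a generator $\sigma$ of $P$, there is an exact sequence of finitely generated graded $S^P$-modules
\[
0\to(S\otimes W)^P\to S\otimes W\xrightarrow{\ \sigma-1\ }S\otimes W\to k[\nu_1,\dots,\nu_m]\otimes(B\otimes W)_P\to0 .
\]
The middle terms have depth $n$ and the last has depth at least $m$. So the first has depth at least $\min(n,m+2)=n$. Averaging over $G/P$ makes $M(W)$ an $R$-linear summand of it.
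\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The assertions about noncommutative resolutions follow from \eqref{eq:end} and Propositions~\ref{prop:syzygy} and~\ref{prop:saturated}. For crepancy, apply Lemma~\ref{lem:depth} to $W=k$ and $W=\End_kU$. The ring $R$ is Gorenstein because it is Cohen--Macaulay with free canonical module.
\end{proof}

\begin{example}
For $C_3$, the indecomposables are the Jordan blocks of sizes $1$, $2$ and $3$. The noncommutative crepant resolution is
\[
\End_R\big(R\oplus\ker(\tr\colon S\to R)\oplus S\big).
\]
For $C_4$ permuting four variables cyclically in characteristic two, $R$ is Bertin's factorial ring that is not Cohen--Macaulay \cite{Ber}. Theorem~\ref{thmA} gives it a noncommutative resolution.
\end{example}

\begin{remark}
We do not know whether Proposition~\ref{prop:saturated} holds for every finite group. If it does, Proposition~\ref{prop:syzygy} gives noncommutative resolutions for all small permutation groups.
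\end{remark}

\section{The derived McKay correspondence}\label{sec:mckay}

We now pass from the algebra to a variety. Throughout this section, $G\subset\SL_3(k)$ is small and $|P|\in\{1,3\}$. If $|P|=3$, a generator of $P$ is unipotent and is not a pseudo-reflection, so it is a single Jordan block. Then $V\cong kP$ as a $kP$-module, and $V^P$ is a line. In both cases Theorem~\ref{thmA}(a) gives a noncommutative crepant resolution.

Let $U_0=k,U_1,\dots,U_r$ be the indecomposable $kG$-modules. Put
\[
d_i=\dim U_i,\qquad M_i=M(U_i),\qquad M=\textstyle\bigoplus_iM_i,\qquad \Lambda=\End_R(M).
\]
Let $e_i\in\Lambda$ be the projection onto $M_i$. Then $M=\Lambda e_0$ and $e_0\Lambda e_0=R$. From here on, $\Lambda$-modules are left modules.

The method of this section is that of Bridgeland--King--Reid \cite{BKR}, in the form given by Van den Bergh \cite{VdB}. We give the argument in full to show that it needs no averaging and no assumption on $p$.

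\subsection{A moduli space of modules}

\begin{lemma}\label{lem:CY}
For $A,B\in D^b(\operatorname{mod}\Lambda)$, we have
\[
\RHom_R(\RHom_\Lambda(A,B),R)\cong\RHom_\Lambda(B,A).
\]
If $A$ and $B$ are finite-dimensional modules, then $\Ext^i_\Lambda(A,B)^*\cong\Ext^{3-i}_\Lambda(B,A)$.
\end{lemma}

\begin{proof}
The trace pairing gives a bimodule map $\Lambda\to\Hom_R(\Lambda,R)$. It is an isomorphism over $X^\circ$, and hence everywhere by reflexivity. Since $\Lambda$ is maximal Cohen--Macaulay and $R$ is Gorenstein, $\Ext_R^{>0}(\Lambda,R)=0$. Represent $A$ by a bounded complex of finitely generated projectives and put $A^\vee=\Hom_\Lambda(A,\Lambda)$. Then $\RHom_R(A^\vee,R)\cong A$, and adjunction gives
\[
\RHom_R(A^\vee\otimes_\Lambda^LB,R)\cong\RHom_\Lambda(B,A).
\]
The second claim follows by local duality.
\end{proof}

\begin{construction}\label{con:moduli}
Let $Y'$ be the functor that sends a $k$-scheme $T$ to the set of $\Lambda\otimes_k\cO_T$-module quotients $M\otimes_k\cO_T\to\mathcal F$ with $e_i\mathcal F$ locally free of rank $d_i$ for each $i$.

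For such a quotient, $e_0\mathcal F$ is a quotient algebra of $R\otimes_k\cO_T$ of rank one. It therefore equals $\cO_T$ and defines a map $T\to X$. Since $e_0\mathcal F$ generates $\mathcal F$, the ring $R$ acts on $\mathcal F$ through this map. So $Y'$ is represented by a closed subscheme of the product over $X$ of the Grassmannians of rank $d_i$ quotients of $M_i$. It is cut out by the condition that the kernel be $\Lambda$-stable.

Thus $\pi\colon Y'\to X$ is projective, and it is an isomorphism over $X^\circ$. Let $Y$ be the closure of $\pi^{-1}(X^\circ)$, with its reduced structure. We will prove that $Y=Y'$. Write $\cE=\bigoplus_i\cE_i$ for the universal quotient on $Y$, so that $\cE_0=\cO_Y$. Write $E_y$ for the module given by a closed point $y\in Y'$.
\end{construction}

The module $E_y$ is generated by the line $e_0E_y$. A nonzero map $E_y\to E_{y'}$ is therefore surjective, hence bijective, and a multiple of it is compatible with the maps from $M$. So $\End_\Lambda(E_y)=k$ and $\Hom_\Lambda(E_y,E_{y'})=0$ for $y\ne y'$. Lemma~\ref{lem:CY} now gives
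\begin{equation}\label{eq:ext}
\Ext^i_\Lambda(E_y,E_{y'})=0\quad\text{if } i>3,\quad\text{or if } y\ne y'\text{ and } i\notin\{1,2\}.
\end{equation}
If $\pi(y)\ne\pi(y')$, all these groups vanish, because the center $R$ acts by different characters.

\subsection{Resolving the diagonal}
Resolve $\Lambda$ by finitely generated projective $\Lambda\otimes_k\Lambda^{\mathrm{op}}$-modules. This represents
\[
\cQ=\cE^\vee\boxtimes^L_\Lambda\cE
\]
by a complex of vector bundles on $Y\times Y$ in nonnegative homological degrees. The homology of its fiber at $(y,y')$ is
\begin{equation}\label{eq:fiber}
\Tor_i^\Lambda(E_y^*,E_{y'})\cong\Ext^i_\Lambda(E_{y'},E_y)^*.
\end{equation}

\begin{proposition}\label{prop:diagonal}
The variety $Y$ is smooth, and the evaluation map $\cQ\to\cO_\Delta$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
We first show that $\cQ$ is exact away from the diagonal. It is exact away from $Y\times_XY$. Since $Y$ is an irreducible threefold birational to $X$, the locus in $X$ with fibers of dimension $j\ge1$ has dimension at most $2-j$. Hence $\dim Y\times_XY\le4$.

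Let $y\ne y'$. By \eqref{eq:ext} and \eqref{eq:fiber}, the minimal complex of $\cQ$ at $(y,y')$ is a single map of free modules, in degrees $2$ and $1$. This map is generically bijective on the integral sixfold $Y\times Y$, so the two ranks agree. If they were nonzero, the determinant would vanish at $(y,y')$, and so on a set of dimension five. That set would lie in $Y\times_XY$, which is impossible.

Next we compute $H_0(\cQ)=\cE^\vee\boxtimes_\Lambda\cE$. The surjection $\Lambda e_0\otimes_k\cO_Y\to\cE$ presents it as a quotient of $\cE^\vee e_0\boxtimes\cO_Y=\cO_{Y\times Y}$. So it equals $\cO_D$ for a closed subscheme $D$. A map $(f,g)\colon T\to Y\times Y$ factors through $D$ exactly when the surjection $\cO_T\to(f,g)^*\cO_D$ has a retraction. A retraction is the same as a $\Lambda\otimes_k\cO_T$-linear map $g^*\cE\to f^*\cE$ taking generator to generator. Such a map is a surjection of bundles of equal rank, hence an isomorphism of quotients. So it exists exactly when $f=g$, and $D=\Delta$.

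Finally, restrict $\cQ$ to $\{y\}\times Y$. The restriction is exact away from $y$ and has $H_0=k(y)$. By \eqref{eq:ext}, its minimal complex at $y$ has length at most three. Theorem~\ref{thm:BI} shows that $Y$ is regular at $y$ and that the restriction resolves $k(y)$. The cone of $\cQ\to\cO_\Delta$ therefore has zero derived fiber at every closed point, and so it vanishes.
\end{proof}

\subsection{The equivalence}
The functors
\[
\Psi=\cE^\vee\otimes^L_\Lambda-\,,\qquad \Phi=\RG(Y,\cE\otimes-)
\]
form an adjoint pair between $D^b(\operatorname{mod}\Lambda)$ and $D^b(\operatorname{coh}Y)$, with $\Psi$ the left adjoint. They preserve these categories because $\Lambda$ has finite global dimension and $\pi$ is proper.

\begin{proof}[Proof of Theorem~\ref{thmB}]
\emph{The functor $\Phi$ is an equivalence.} The counit $\Psi\Phi\to\mathrm{id}$ is the map of integral transforms induced by $\cQ\to\cO_\Delta$. It is invertible by Proposition~\ref{prop:diagonal}. Let $C$ be the cone of the unit
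\[
\Lambda\to\Phi\Psi\Lambda=\RG(Y,\cE\otimes\cE^\vee).
\]
Then $\Psi C=0$, so $\RHom_\Lambda(C,\Phi\Psi\Lambda)=0$. By Lemma~\ref{lem:CY}, also $\RHom_\Lambda(\Phi\Psi\Lambda,C)=0$. The triangle splits, and $C[-1]$ is a summand of $\Lambda$. But $C$ vanishes over $X^\circ$ and $\Lambda$ is torsion-free over $R$, so $C=0$. Since $\Lambda$ generates $D^b(\operatorname{mod}\Lambda)$, the unit is invertible on all objects. Thus $\Phi$ is an equivalence and $\cE$ is a tilting bundle with endomorphism ring $\Lambda$.

\emph{The resolution is crepant.} We now know that $\RG(Y,\cE^\vee)=e_0\Lambda$ and $\Phi(\cO_Y)=\Lambda e_0$. Grothendieck duality and the trace pairing give
\[
\Phi(\omega_Y)\cong\RHom_R(e_0\Lambda,R)\cong\Lambda e_0.
\]
These complexes lie in degree zero, and the isomorphisms are $\Lambda$-linear by naturality. Hence $\omega_Y\cong\cO_Y$. Under this isomorphism, $\Omega$ is a rational function that is invertible on $X^\circ$. It is then a unit of the normal ring $R$, so $\Omega$ generates $\omega_Y$.

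\emph{The classes $[\cE_i]$ form a basis.} The graded Noetherian ring $\Lambda$ and its degree zero part both have finite global dimension. Quillen's theorem \cite[\S6, Theorem 7]{Qui} therefore gives $K_*(\Lambda_0)\cong K_*(\Lambda)$. By d\'evissage, $K_*(\Lambda_0)$ is a free $K_*(k)$-module on the simple modules. It is then also free on the indecomposable projectives $\Lambda_0e_i$. Since $\Psi(\Lambda e_i)=\cE_i^\vee$, dualizing gives
\begin{equation}\label{eq:K}
K_*(Y)=\bigoplus_{i=0}^rK_*(k)\cdot[\cE_i].
\end{equation}

\emph{The schemes $Y$ and $Y'$ agree.} Suppose that $y'$ is a closed point of $Y'\setminus Y$. By \eqref{eq:ext}, the complex $\Psi(E_{y'})$ is locally a map of free modules in homological degrees $2$ and $1$. It is exact away from the fiber over $\pi(y')$, so this map is injective. Thus $\Psi(E_{y'})=\cG[1]$ for a sheaf $\cG$ with proper support. Applying $\Phi$ gives
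\[
\chi(\cE_i\otimes\cG)=-d_i=-\operatorname{rank}\cE_i .
\]
By \eqref{eq:K}, $\chi(\mathcal L\otimes\cG)=-1$ for every line bundle $\mathcal L$. This is false for sufficiently ample $\mathcal L$. So $Y$ and $Y'$ have the same points.

The tangent space of $Y'$ at $y$ is $\Hom_\Lambda(\ker(M\to E_y),E_y)$. This equals $\Ext^1_\Lambda(E_y,E_y)$, because $M$ is projective and $\End_\Lambda(E_y)\to\Hom_\Lambda(M,E_y)$ is bijective. As $E_y=\Phi(k(y))$, this space has dimension three. Therefore $Y'$ is smooth and equals $Y$.
\end{proof}

\subsection{Computing the Euler characteristic}
Let $\chi_\ell$ denote the $\ell$-adic Euler characteristic, which does not depend on the prime $\ell\ne p$.

\begin{proposition}\label{prop:euler}
We have $\chi_\ell(Y)=r+1$. If $|P|=3$, this is $\#\mathrm{Conj}(G)$ when $N_G(P)=P$ and $\#\mathrm{Conj}(G)+3$ otherwise.
\end{proposition}

\begin{proof}
Take $\ell\ge5$, and let $\beta$ be the Bott element. For a smooth $k$-variety $Z$, Thomason's theorem \cite[Theorem 4.1]{Tho} gives a $2$-periodic spectral sequence
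\[
H^i_{\text{\'et}}(Z,\mu_\ell^{\otimes j})\Longrightarrow K_{2j-i}(Z;\mathbb Z/\ell)[\beta^{-1}].
\]
So $\chi_\ell(Z)$ is the dimension of the abutment in degree zero minus its dimension in degree one. By \eqref{eq:K}, the abutment for $Y$ is a sum of $r+1$ copies of the abutment for $\Spec k$. Hence $\chi_\ell(Y)=r+1$.

Now let $|P|=3$. A matrix commuting with a single Jordan block has only one eigenvalue. In $\SL_3(k)$ with $p=3$, that eigenvalue is $1$. So $C_G(P)=P$, and $N_G(P)$ is $C_3$ or $\Sigma_3$. Let $l(G)$ be the number of simple $kG$-modules, which is the number of $3$-regular classes. The Green correspondence gives
\[
r+1=l(G)+2\,l(N_G(P))
\]
\cite[Corollary 11.6.5]{Webb}, which is $l(G)+2$ or $l(G)+4$ in the two cases. Since $C_G(P)=P$, every $3$-singular element has order three. So $\#\mathrm{Conj}(G)$ is $l(G)+2$ or $l(G)+1$, respectively.
\end{proof}

\begin{example}
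Let $p=3$. For $C_3$ and $\Sigma_3$ we recover the Euler characteristics $3$ and $6$ found in \cite{Yas14,YamA}.

The simple groups $A_5$ and $\mathrm{PSL}_2(7)$ have three-dimensional characters of $3$-defect zero. Their reductions are projective modules and embed these groups in $\SL_3(k)$. A pseudo-reflection in $\SL_3(k)$ has order three, whereas elements of order three act on a projective module of dimension three by a single Jordan block. So both groups are small. In both cases $N_G(P)=\Sigma_3$. Their quotients have crepant resolutions with Euler characteristics $8$ and $9$. In characteristic zero the values are $5$ and $6$.
\end{example}

\section{Quotients without crepant or noncommutative resolutions}\label{sec:converse}

It remains to rule out all other groups. Throughout this section, $G\subset\SL_3(k)$ is small and $|P|=p^s\notin\{1,3\}$.

Every $g\ne1$ in $P$ is a single Jordan block. If $p=2$, then $g^2-1=(g-1)^2$ has rank one, contradicting smallness. So $p\geq 3$, and
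\begin{equation}\label{eq:large}
s(p-1)\ge4.
\end{equation}

\subsection{A valuation of negative log discrepancy}
We regard $\Omega$ as a rational form on every field between $k(X)$ and $k(V)$.

\begin{lemma}\label{lem:ram}
Let $F\subseteq F'$ be two such fields. Let $w'$ be a divisorial valuation of $F'$ lying over the valuation $w$ of $F$, with ramification index $m$.
\begin{enumerate}[(a)]
\item We have $a(w')\ge m\,a(w)$.
\item Suppose that $F'/F$ is Galois of degree $p$, and that its group preserves $w'$ and acts trivially on the residue field. Then $a(w')\ge m\,a(w)+p-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $t$ be a uniformizer for $w$, and let $u_1,u_2$ lift a separating transcendence basis of the residue field. Then $\Omega=f\,\frac{dt}t\wedge du_1\wedge du_2$ with $w(f)=a(w)$. The form $\frac{dt}t\wedge du_1\wedge du_2$ has at most a simple pole along $w'$, and $w'(f)=m\,a(w)$.

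For (b), the valuation $w'$ is the only extension of $w$, so $\cO_{w'}$ is free of rank $p$ over $\cO_w$. We can write $\cO_{w'}=\cO_w[\theta]$, where $\theta$ is a uniformizer if $m=p$ and lifts a generator of the residue extension if $m=1$. The ramification formula reads
\[
\ord_{w'}\Omega=m\ord_w\Omega+\delta,\qquad \delta=\sum_{g\ne1}w'(g\theta-\theta).
\]
Thus $a(w')=m\,a(w)+\delta-m+1$. If $m=1$, each term of $\delta$ is at least $1$, which proves the claim. If $m=p$, then $g\mapsto g\theta/\theta$ defines a homomorphism from $C_p$ to the units of the residue field. It is trivial in characteristic $p$. So each term of $\delta$ is at least $2$, and $\delta-m+1\ge p-1$.
\end{proof}

\begin{proposition}\label{prop:valuation}
There is a divisorial valuation $w$ of $k(X)$ with $a(w)<0$ whose center on $X$ is a curve.
\end{proposition}

\begin{proof}
Choose coordinates in which $P$ is unitriangular, so that each $g\in P$ acts by
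\[
x\mapsto x,\qquad y\mapsto y+\alpha x,\qquad z\mapsto z+\beta y+\gamma x.
\]
Put $u=x/y^2$, and let $w_0$ be the valuation of the divisor $y=0$ in $\Spec k[u,y,z]$. Its center on $V$ is the line $x=y=0$. Since $\Omega=y^2\,du\wedge dy\wedge dz$, we have $a(w_0)=3$. The formulas
\[
gy=y(1+\alpha uy),\qquad gu=u(1+\alpha uy)^{-2},\qquad gz=z+\beta y+\gamma uy^2
\]
show that $P$ preserves $w_0$ and acts trivially on its residue field $k(u,z)$.

Choose a normal series $1=P_0\lhd\dots\lhd P_s=P$ with quotients of order $p$. Let $w_i$ be the valuation of $k(V)^{P_i}$ below $w_0$. Lemma~\ref{lem:ram}(b) applies at each step and gives
\[
3=a(w_0)\ge m\,a(w_s)+s(p-1)
\]
for some $m\ge1$. By \eqref{eq:large}, $a(w_s)<0$. By Lemma~\ref{lem:ram}(a), the valuation $w$ of $k(X)$ below $w_s$ has $a(w)<0$. Its center is the image of the line $x=y=0$.
\end{proof}

\subsection{The class group obstruction}
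Let $\fp\subset R$ be the height two prime at which $w$ is centered. Let $A$ be the strict henselization of $R_\fp$, and let $\kappa$ be its residue field.

The obstruction we use comes from Dao--Iyama--Takahashi--Vial \cite{DITV} and Lipman \cite{Lip69}. Their characterizations of rational surface singularities assume an algebraically closed residue field. Our field $\kappa$ is imperfect, so we prove the two statements we need.

\begin{lemma}\label{lem:fg}
If $R$ has a noncommutative resolution, then $\Cl(A)$ is finitely generated.
\end{lemma}

\begin{proof}
Let $\Gamma=\End_R(N)$ be one. Since $\kappa$ is separable over the residue field of $R_\fp$, the algebra $(\Gamma_\fp/\rad\Gamma_\fp)\otimes_{R_\fp}A$ is semisimple. It is therefore the quotient of $\Gamma\otimes_RA$ by its radical. It has finite projective dimension by flatness. So $\Gamma\otimes_RA=\End_A(N_A)$ has finite global dimension, where $N_A=N\otimes_RA$.

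Let $I$ be a divisorial ideal of $A$. A finite projective resolution of $\Hom_A(N_A,I)$ comes from a bounded complex $N'_\bullet\to I\to0$ with $N'_j\in\add N_A$. This complex is exact at primes of height at most one, where $N_A$ is free and nonzero. So $[I]=\sum_j(-1)^j[\det N'_j]$ in $\Cl(A)$. Since $A$ is henselian, the Krull--Schmidt theorem holds, and $\add N_A$ has finitely many indecomposables. Their determinants generate $\Cl(A)$.
\end{proof}

\begin{lemma}\label{lem:notfg}
The group $\Cl(A)$ is not finitely generated.
\end{lemma}

\begin{proof}
Take a resolution $Z\to\Spec R_\fp$ \cite{Lip78}. After blowing up closed points, we may assume that $w$ is the valuation of a curve on $Z$. The form $\Omega$ generates the canonical module of $R_\fp$ and has a pole on $Z$. So $H^0(Z,\omega_Z)$ is a proper submodule of $\omega_{R_\fp}$. If $H^1(Z,\cO_Z)$ were zero, Grothendieck duality would make these two modules equal. Hence $H^1(Z,\cO_Z)\ne0$.

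The base change $Z_A$ is a resolution of $\Spec A$. Its closed fiber $C$ is a proper curve over $\kappa$. Top cohomology commutes with base change, so $H^1(C,\cO_C)\ne0$. The kernel of $\Pic(Z_A)\to\Cl(A)$ is generated by the finitely many exceptional curves. The map $\Pic(Z_A)\to\Pic(C)$ is surjective, because $A$ is henselian and $C$ has dimension one \cite[21.9.12]{EGA}. It is therefore enough to show that $\Pic(C)$ is not finitely generated.

The group scheme $J=\Pic^0_{C/\kappa}$ is smooth and connected, of dimension $h^1(C,\cO_C)>0$ \cite[\S\S8.2, 8.4]{BLR}. As $\kappa$ is separably closed, $J(\kappa)$ is a subgroup of $\Pic(C)$ and is Zariski dense in $J$. Suppose that $J(\kappa)$ is finitely generated. For $\ell\ne p$ the group $J[\ell]$ is \'etale, so all its points are rational. It must then vanish for large $\ell$. So $J_{\bar\kappa}$ has no abelian or toric part, and is unipotent. Then $J(\kappa)$ is killed by a power of $p$ and is finite. This contradicts density.
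\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Condition (e) implies (c) by Theorem~\ref{thmA}, as explained at the start of Section~\ref{sec:mckay}. It implies (a) by Theorem~\ref{thmB}. The implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d) are immediate. If (e) fails, then (b) fails by Proposition~\ref{prop:valuation}, and (d) fails by Lemmas~\ref{lem:fg} and~\ref{lem:notfg}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
If $X$ has a crepant resolution, then $|P|\in\{1,3\}$ by Theorem~\ref{thmC}. All crepant resolutions of $X$ have the same Euler characteristic, since each computes the stringy motive of $X$ \cite[(2.3) and \S4]{Yas21}. Proposition~\ref{prop:euler} gives its value.
\end{proof}

\begin{thebibliography}{DITV15}

\bibitem[Aus71]{Aus} M. Auslander, \emph{Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, 1971.

\bibitem[BS98]{BS} D. Bayer and B. Sturmfels, \emph{Cellular resolutions of monomial modules}, J. Reine Angew. Math. 502 (1998).

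\bibitem[Ber67]{Ber} M.-J. Bertin, \emph{Anneaux d'invariants d'anneaux de polyn\^omes, en caract\'eristique $p$}, C. R. Acad. Sci. Paris 264 (1967).

\bibitem[BLR90]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[BI06]{BI} T. Bridgeland and S. Iyengar, \emph{A criterion for regularity of local rings}, C. R. Math. Acad. Sci. Paris 342 (2006).

\bibitem[BKR01]{BKR} T. Bridgeland, A. King and M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).

\bibitem[DITV15]{DITV} H. Dao, O. Iyama, R. Takahashi and C. Vial, \emph{Non-commutative resolutions and Grothendieck groups}, J. Noncommut. Geom. 9 (2015).

\bibitem[ES80]{ES} G. Ellingsrud and T. Skjelbred, \emph{Profondeur d'anneaux d'invariants en caract\'eristique $p$}, Compositio Math. 41 (1980).

\bibitem[Fan24]{Fan} L. Fan, \emph{Euler characteristic of crepant resolutions of specific modular quotient singularities}, arXiv:2411.18113.

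\bibitem[Gro67]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).

\bibitem[Hig54]{Hig} D. G. Higman, \emph{Indecomposable representations at characteristic $p$}, Duke Math. J. 21 (1954).

\bibitem[Iya03]{Iya} O. Iyama, \emph{Finiteness of representation dimension}, Proc. Amer. Math. Soc. 131 (2003).

\bibitem[LY23]{LY} C. Liedtke and T. Yasuda, \emph{Non-commutative resolutions of linearly reductive quotient singularities}, arXiv:2304.14711.

\bibitem[Lip69]{Lip69} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969).

\bibitem[Lip78]{Lip78} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978).

\bibitem[MQS24]{MQS} D. Mehrle, J.D. Quigley and M. Stahlhauer, \emph{Koszul resolutions over free incomplete Tambara functors for cyclic $p$-groups}, arXiv preprint, July 2024.

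\bibitem[Qui73]{Qui} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973.

\bibitem[TY26]{TY} J. Tavernier and T. Yasuda, \emph{The McKay correspondence and local heights for wild-by-tame split metacyclic groups}, arXiv:2605.04697.

\bibitem[Tho85]{Tho} R. W. Thomason, \emph{Algebraic $K$-theory and \'etale cohomology}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).

\bibitem[VdB04]{VdB} M. Van den Bergh, \emph{Non-commutative crepant resolutions}, in The legacy of Niels Henrik Abel, Springer, 2004.

\bibitem[Web16]{Webb} P. Webb, \emph{A course in finite group representation theory}, Cambridge University Press, 2016.

\bibitem[Yam21a]{YamA} T. Yamamoto, \emph{Crepant resolutions of quotient varieties in positive characteristics and their Euler characteristics}, arXiv:2106.11526.

\bibitem[Yam21b]{YamB} T. Yamamoto, \emph{Pathological quotient singularities in characteristic three which are not log canonical}, preprint, 2021.

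\bibitem[Yas14]{Yas14} T. Yasuda, \emph{The $p$-cyclic McKay correspondence via motivic integration}, Compos. Math. 150 (2014).

\bibitem[Yas21]{Yas21} T. Yasuda, \emph{Open problems in the wild McKay correspondence and related fields}, in McKay correspondence, mutation and related topics, Adv. Stud. Pure Math. 88; arXiv:2107.07073.

\end{thebibliography}

\end{document}
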